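\documentclass[12pt,a4paper]{article}

\usepackage{amssymb}
\usepackage{amsmath, amsthm}
\usepackage{geometry}

\def\ZZ{{\bf Z}}

\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}

\theoremstyle{definition}
\newtheorem{Ex}[Thm]{Example}

\title{A short proof of the correspondence between uniform modular lattices and affine buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
Hirai showed that affine buildings of type A correspond to uniform modular lattices.
We give a short and self-contained proof of both directions of this theorem.
An apartment through two chambers is given by an explicit formula,
obtained from the Jordan--H\"older permutation and a lattice form of Nakayama's lemma.
Conversely, the lattice property is read off from a single retraction of the building.
Neither the spherical case nor CAT(0) geometry is needed.
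\end{abstract}

Keywords: Uniform modular lattice, affine building of type A, Jordan--H\"older permutation, retraction

\section{Introduction}

By a classical theorem of Tits~\cite{Tits}, the spherical buildings of type A
are the order complexes of the proper parts of complemented modular lattices of finite rank.
Hirai~\cite{Hirai} found the affine version of this fact.
He calls a modular lattice ${\cal L}$ {\em uniform} if sending each element $x$
to the join $x^+$ of its covers defines an automorphism of ${\cal L}$.
The chains lying in intervals $[x,x^+]$, taken modulo this automorphism,
form a simplicial complex ${\cal C}({\cal L})$.

\begin{Thm}[{\cite[Theorem 1.2]{Hirai}}]\label{thm:main}
For $n \geq 2$, the affine buildings of type A and dimension $n-1$ are exactly
the complexes ${\cal C}({\cal L})$ of uniform modular lattices ${\cal L}$
in which the intervals $[x,x^+]$ have length $n$.
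\end{Thm}

The purpose of this paper is to give a simpler proof.
The two directions are Theorems~\ref{thm:main1} and \ref{thm:main2} below,
with the same constructions, the same apartments and the same generality as in \cite{Hirai}.

The original proof has one hard step in each direction.
The first is to place two chambers of ${\cal C}({\cal L})$ in a sublattice isomorphic to $\ZZ^n$.
In \cite{Hirai} this rests on the spherical case, a calculus of segments and partial frames,
and a long induction that enlarges a partial frame by successive choices of complements.
We replace all of this by the formula
\[
z \mapsto \lim_{k \to \infty}\ p_1(k)^{+z_1} \vee \cdots \vee p_n(k)^{+z_n} \quad (z \in \ZZ^n),
\]
where $p_1,\ldots,p_n$ are descending sequences chosen greedily and independently of one another.
No independence condition has to be maintained, since a count of heights shows afterwards that the map is an embedding.
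The second hard step is to show that the poset attached to a building is a lattice.
In \cite{Hirai} this uses the uniqueness of geodesics in the CAT(0) metric.
We observe that it is enough to retract onto an apartment from a chamber containing the expected meet.

Several ingredients come from earlier work.
The use of the Jordan--H\"older permutation to find a basis adapted to two flags of subspaces is classical;
see \cite[Section 4.3]{BuildingBook}.
Abels~\cite{Abels91} used this permutation for semimodular lattices and for the affine building of the general linear group,
and Herscovici~\cite{Herscovici} used it to reprove the theorem of Tits.
Our descending sequences are a variant of the rays of \cite{Hirai,HiraiSemi}; see Section~\ref{sec:concluding}.
The verification of the axiom (B3) and the use of retractions to compare orders also follow \cite{Hirai}.
Haettel and Huang~\cite{HaettelHuang} treat affine buildings of type A as quotients of lattices by $\ZZ$,
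and derive a local-to-global criterion for the lattice property from Garside theory.
No result of these papers is assumed here.
We use only the height function of a modular lattice and the gallery structure of the Coxeter complex.

Section~\ref{sec:pre} fixes the terminology and recalls these two textbook facts.
Section~\ref{sec:uniform} contains the proof of Theorem~\ref{thm:main}.
Section~\ref{sec:concluding} adds two remarks, one of which recovers ${\cal L}$ from its colored building.

\section{Preliminaries}\label{sec:pre}
Background can be found in \cite{Birkhoff,Gratzer} for lattices and in \cite{BuildingBook} for buildings.

\subsection{Basic notation}
We write $e_1,\ldots,e_n$ for the unit vectors of $\ZZ^n$, and put ${\bf 1} := e_1 + \cdots + e_n$
and $s(z) := z_1 + \cdots + z_n$.
The order $\leq$ and the operations $\min$ and $\max$ on $\ZZ^n$ are componentwise.

The order of a lattice is denoted by $\preceq$.
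An element $y$ {\em covers} $x$ if $x \prec y$ and no element lies strictly between them.
As in \cite{Hirai}, all lattices are assumed to satisfy:
\begin{itemize}
\item[(F)] In each interval $[x,y]$, the lengths of chains are bounded.
\end{itemize}
Thus, if $x \preceq y$, then $y$ is reached from $x$ by finitely many covers.

Simplicial complexes are abstract, and $\varDelta^0$ is the vertex set of $\varDelta$.
A maximal simplex is called a {\em chamber}.

\subsection{Modular lattices}
A lattice ${\cal L}$ is {\em modular} if $(x \vee z) \wedge y = x \vee (z \wedge y)$ whenever $x \preceq y$.
We use the following standard facts.
A modular lattice has a {\em height function} $r:{\cal L} \to \ZZ$,
which increases by one along each cover and satisfies
\begin{equation}\label{eqn:valuation}
r(x) + r(y) = r(x \wedge y) + r(x \vee y) \quad (x,y \in {\cal L}).
\end{equation}
(Fix $o \in {\cal L}$, and let $r(x)$ be the length of $[x \wedge o,x]$ minus that of $[x \wedge o,o]$.)
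Conversely, a lattice with a strictly increasing function $r$ satisfying (\ref{eqn:valuation}) is modular.

\subsection{Affine buildings of type A}
Let $n \geq 2$.
The {\em affine Coxeter complex of type A}, denoted by $\varSigma_n$, has vertex set $\ZZ^n/\ZZ{\bf 1}$.
Its chambers are the images of the sets
\begin{equation}\label{eqn:chamber}
\{ z + e_{\sigma(1)} + \cdots + e_{\sigma(j)} \mid 0 \leq j \leq n-1 \},
\end{equation}
where $z \in \ZZ^n$ and $\sigma$ is a permutation of $\{1,\ldots,n\}$.
An {\em affine building of type A} of dimension $n-1$ is a simplicial complex $\varDelta$
with a family of subcomplexes, the {\em apartments}, such that:
\begin{itemize}
\item[(B1)] Every apartment is isomorphic to $\varSigma_n$.
\item[(B2)] Any two simplices lie in a common apartment.
\item[(B3)] If simplices $A,B$ both lie in apartments $\varSigma$ and $\varSigma'$,
then some isomorphism $\varSigma \to \varSigma'$ fixes every vertex of $A \cup B$.
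\end{itemize}
A {\em coloring} is a map from the vertices to $\ZZ/n\ZZ$ that is injective on each simplex.
For example, $s$ modulo $n$ is a coloring of $\varSigma_n$, which we also denote by $s$.

In $\varSigma_n$, each simplex with $n-1$ vertices lies in exactly two chambers.
Moreover, any two chambers are joined by a {\em gallery},
that is, a sequence of chambers in which consecutive ones share $n-1$ vertices.
Moving along galleries, we obtain:
\begin{itemize}
\item[(gal)] Two isomorphisms $\varSigma \to \varSigma'$ of apartments are equal if they agree on one chamber.
The same holds for two colorings of an apartment.
\end{itemize}
The next lemma is standard \cite[Section 4.4]{BuildingBook}; we include its proof for completeness.

\begin{Lem}\label{lem:ret}
Let $A$ be a chamber of an apartment $\varSigma$.
There is a simplicial map $\rho = \rho_{\varSigma,A}: \varDelta \to \varSigma$
whose restriction to each apartment containing $A$ is an isomorphism onto $\varSigma$ fixing $A$ pointwise.
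It is the identity on $\varSigma$, and it preserves every coloring of $\varDelta$.
\end{Lem}
\begin{proof}
For each apartment $\varSigma'$ containing $A$, (B3) and (gal) give a unique isomorphism
$\rho_{\varSigma'}: \varSigma' \to \varSigma$ fixing $A$ pointwise.
Let $x$ be a common vertex of two such apartments $\varSigma',\varSigma''$,
and let $\psi:\varSigma' \to \varSigma''$ be an isomorphism fixing $x$ and the vertices of $A$.
By uniqueness $\rho_{\varSigma'} = \rho_{\varSigma''} \circ \psi$,
so $\rho_{\varSigma'}(x) = \rho_{\varSigma''}(x)$.
By (B2), these maps therefore combine into a simplicial map $\rho$ on $\varDelta$.
The last two assertions follow from (gal).
\end{proof}

\section{Uniform modular lattices}\label{sec:uniform}
Following \cite{Hirai}, a modular lattice ${\cal L}$ is {\em uniform} if the join
\begin{equation}\label{eqn:ascending}
x^+ := \bigvee \{ y \in {\cal L} \mid \mbox{$y$ covers $x$} \}
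\end{equation}
exists for every $x$, and the {\em ascending operator} $x \mapsto x^+$ is an automorphism of ${\cal L}$.
We write $x \mapsto x^-$ for its inverse and $x \mapsto x^{+k}$ for its $k$th power $(k \in \ZZ)$.

\begin{Ex}\label{ex:Z^n}
The lattice $\ZZ^n$ is uniform modular, with height function $s$ and $z^+ = z + {\bf 1}$.
\end{Ex}

\begin{Ex}[{See \cite{Abels91,Hirai}}]\label{ex:module}
Let $R$ be a discrete valuation ring with uniformizer $t$ and fraction field $K$.
The free $R$-submodules of $K^n$ of rank $n$, ordered by inclusion, form a uniform modular lattice with $x^- = tx$.
This example is used only for motivation.
\end{Ex}

\subsection{Uniform modular lattices $\Rightarrow$ affine buildings of type A}
Let ${\cal L}$ be a uniform modular lattice with height function $r$.
An automorphism preserves covers, so $r(x^+) - r(x)$ does not change along a cover.
By (F) it is a constant $n$, called the {\em uniform-rank} of ${\cal L}$.
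We assume $n \geq 2$.
Then ${\cal L}$ has no maximum, so every $x$ has a cover and $x \prec x^+$.

A chain $x_0 \prec \cdots \prec x_m$ is {\em short} if $x_m \preceq x_0^+$.
The vertices of the complex ${\cal C}({\cal L})$ are the orbits $[x] := \{x^{+k} \mid k \in \ZZ\}$,
and its simplices are the images of short chains.

\begin{Thm}\label{thm:main1}
If ${\cal L}$ is a uniform modular lattice of uniform-rank $n \geq 2$,
then ${\cal C}({\cal L})$ is an affine building of type A of dimension $n-1$.
\end{Thm}

A {\em flag} is a sequence $(c_j)_{j \in \ZZ}$ such that $c_j$ covers $c_{j-1}$ and $c_{j+n} = c_j^+$ for all $j$.
A short chain extends to a maximal chain of $[x_0,x_0^+]$, and then periodically to a flag.
Hence the chambers of ${\cal C}({\cal L})$ are the images of flags.
Comparing with (\ref{eqn:chamber}), we see that ${\cal C}(\ZZ^n) = \varSigma_n$.

A {\em $\ZZ^n$-skeleton} is a sublattice ${\cal F}$ that admits an isomorphism with $\ZZ^n$
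under which the ascending operator of ${\cal L}$ acts as $z \mapsto z + {\bf 1}$.
We call such an isomorphism {\em coordinates} on ${\cal F}$.
A skeleton is a union of orbits.
The $n$ unit steps from $z$ to $z + {\bf 1}$, taken in any order, raise $r$ by $n$ in total,
so each of them is a cover in ${\cal L}$.
Thus the flags of ${\cal F} = \ZZ^n$ are the flags of ${\cal L}$ contained in ${\cal F}$.
The theorem follows from two lemmas, the first of which is the main point and is proved afterwards.

\begin{Lem}\label{lem:twoflags}
Any two flags lie in a common $\ZZ^n$-skeleton.
\end{Lem}

\begin{Lem}\label{lem:coordinates}
If $\ZZ^n$-skeletons ${\cal F}$ and ${\cal G}$ contain a common flag,
then they have coordinates that agree on ${\cal F} \cap {\cal G}$.
\end{Lem}
\begin{proof}
Let $(c_j)$ be the flag.
After translating and permuting coordinates, we have
$c_{kn+i} = k{\bf 1} + e_1 + \cdots + e_i$ for $k \in \ZZ$ and $0 \leq i \leq n$, in both skeletons.
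For an element $y$ of either skeleton and $1 \leq i \leq n$,
\[
y_i > k \iff y \wedge c_{kn+i} \neq y \wedge c_{kn+i-1}.
\]
The right-hand side does not refer to the skeleton.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
For each $\ZZ^n$-skeleton ${\cal F}$, the images of the short chains in ${\cal F}$
form a subcomplex ${\cal C}({\cal F}) \simeq \varSigma_n$.
We take these as apartments.
Then (B1) holds, and Lemma~\ref{lem:twoflags} gives (B2).
By Lemma~\ref{lem:coordinates}, two apartments with a common chamber
are related by an isomorphism fixing all their common vertices.
Now let $A,B$ be simplices of both $\varSigma$ and $\varSigma'$.
Choose a chamber of $\varSigma$ containing $A$, a chamber of $\varSigma'$ containing $B$,
and an apartment $\varSigma''$ containing these two chambers.
The resulting isomorphisms $\varSigma \to \varSigma'' \to \varSigma'$ both fix $A \cup B$ pointwise.
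This proves (B3).
\end{proof}

It remains to prove Lemma~\ref{lem:twoflags}.
In Example~\ref{ex:module}, one would pair the steps of the two flags,
pick a vector for each pair, and apply Nakayama's lemma.
The next three lemmas are lattice versions of these operations.

\begin{Lem}[Jordan--H\"older permutation]\label{lem:JH}
For flags $(c_j)$ and $(d_j)$, there is a bijection $w:\ZZ \to \ZZ$ such that, for all $i$,
\[
w(i+n) = w(i) + n, \quad c_i \wedge d_{w(i)} \not\preceq c_{i-1}, \quad c_i \wedge d_{w(i)-1} \preceq c_{i-1}.
\]
\end{Lem}
\begin{proof}
For any $x,y \in {\cal L}$, if $x \vee y$ is reached from $y$ by $k$ covers,
then $x \preceq y^{+k}$ by (\ref{eqn:ascending}) and induction.
Hence $c_i \preceq d_j$ for all large $j$, and $d_j \preceq c_{i-1}$ for all sufficiently negative $j$.
So we can define $w(i)$ as the least $j$ with $c_i \wedge d_j \not\preceq c_{i-1}$,
and the three displayed properties hold.

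Suppose that $w(i) = w(i') = j$ with $i < i'$.
The element $b := c_i \wedge d_j$ is not below $d_{j-1}$, since $c_i \wedge d_{j-1} \preceq c_{i-1}$.
Thus $d_j = b \vee d_{j-1}$.
Since $b \preceq c_{i'-1}$, modularity gives
\[
c_{i'} \wedge d_j = b \vee (c_{i'} \wedge d_{j-1}) \preceq c_{i'-1},
\]
a contradiction.
So $w$ is injective.
Being periodic, it induces an injection, and hence a bijection, of $\ZZ/n\ZZ$.
Therefore $w$ is bijective.
\end{proof}

A {\em thread} is a sequence $p = (p(0),p(1),\ldots)$ in ${\cal L}$ such that $p(k+1)$ covers $p(k)^-$ for all $k$.
Threads will take the place of vectors.

\begin{Lem}\label{lem:thread}
Every thread is nonincreasing.
If $b \not\preceq a$, then there is a thread $p$ with $p(0) = b$ and $p(k) \not\preceq a$ for all $k$.
\end{Lem}
\begin{proof}
By (\ref{eqn:ascending}), $p(k)$ is the join of the covers of $p(k)^-$.
So all these covers are below $p(k)$.
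If $p(k) \not\preceq a$, then one of them is not below $a$, and we take it as $p(k+1)$.
\end{proof}

\begin{Lem}[Nakayama's lemma]\label{lem:Nakayama}
Let $(c_j)$ be a flag, and let $q_j \preceq c_j$ and $q_j \not\preceq c_{j-1}$ for all $j$.
Then $c_j = q_{j-n+1} \vee \cdots \vee q_j$ for all $j$.
\end{Lem}
\begin{proof}
Let $y$ be the right-hand side.
From $c_i = c_{i-1} \vee q_i$ and $c_{j-n} = c_j^-$, we get $c_j = c_j^- \vee y$.
If $y \neq c_j$, choose $y' \succeq y$ covered by $c_j$.
Then $c_j \preceq (y')^+$, that is, $c_j^- \preceq y'$.
Hence $c_j = c_j^- \vee y \preceq y'$, a contradiction.
\end{proof}

We now show that $n$ threads with a constant join span a skeleton.

\begin{Lem}\label{lem:span}
Let $p_1,\ldots,p_n$ be threads such that $x := p_1(k) \vee \cdots \vee p_n(k)$ does not depend on $k$.
For each $z \in \ZZ^n$, the sequence
\[
\varphi_k(z) := p_1(k)^{+z_1} \vee \cdots \vee p_n(k)^{+z_n} \quad (k = 0,1,2,\ldots)
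\]
is eventually constant, with value $\varphi(z)$, say.
The image of $\varphi$ is a $\ZZ^n$-skeleton.
\end{Lem}
\begin{proof}
The sequence is nonincreasing, and is bounded below by $x^{+m}$ for $m := \min_i z_i$.
By (F) it is eventually constant.
The identities
\begin{equation}\label{eqn:phi}
\varphi(\max(z,z')) = \varphi(z) \vee \varphi(z'), \quad \varphi(z + {\bf 1}) = \varphi(z)^+
\end{equation}
hold for each $\varphi_k$, and hence for $\varphi$.

Fix $z$ and $i$, and take $k$ so large that the sequences for $z$ and $z + e_i$ are constant from $k$ on.
Since $p_i$ is a thread, $q := p_i(k+1)^{+(z_i+1)}$ covers $q' := p_i(k)^{+z_i}$.
We have $\varphi(z+e_i) = \varphi_{k+1}(z) \vee q = \varphi(z) \vee q$ and $q' \preceq \varphi_k(z) = \varphi(z)$.
By (\ref{eqn:valuation}),
\[
r(\varphi(z+e_i)) - r(\varphi(z)) = r(q) - r(q \wedge \varphi(z)) \leq r(q) - r(q') = 1.
\]
By (\ref{eqn:phi}), the $n$ unit steps from $z$ to $z + {\bf 1}$, taken in any order,
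raise $r \circ \varphi$ by $n$ in total.
So each step raises it by exactly one, and
\begin{equation}\label{eqn:height}
r(\varphi(z)) = r(x) + s(z).
\end{equation}
Now $\varphi(\min(z,z')) \preceq \varphi(z) \wedge \varphi(z')$,
and the two sides have the same height by (\ref{eqn:valuation}), (\ref{eqn:phi}) and (\ref{eqn:height}).
Hence they are equal, and $\varphi$ is a lattice homomorphism.
If $\varphi(z) = \varphi(z')$, then $s(z) = s(\max(z,z')) = s(z')$ by (\ref{eqn:phi}) and (\ref{eqn:height}), so $z = z'$.
Thus $\varphi^{-1}$ gives coordinates on the image of $\varphi$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:twoflags}]
Let $(c_j)$ and $(d_j)$ be flags, and let $w$ be as in Lemma~\ref{lem:JH}.
For $i = 1,\ldots,n$, Lemma~\ref{lem:thread} gives a thread $p_i$ with
\[
p_i(k) \preceq c_i \wedge d_{w(i)}, \quad p_i(k) \not\preceq c_{i-1} \quad (k \geq 0).
\]
Define $p_i$ for all $i \in \ZZ$ by $p_{i+n}(k) = p_i(k)^+$.
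By periodicity, the two relations hold for all $i$.
They imply $p_i(k) \not\preceq d_{w(i)-1}$, because $c_i \wedge d_{w(i)-1} \preceq c_{i-1}$.
So Lemma~\ref{lem:Nakayama} applies to both flags, and gives
\begin{equation}\label{eqn:both}
c_j = \bigvee_{i:\, j-n < i \leq j} p_i(k), \quad
d_j = \bigvee_{i:\, j-n < w(i) \leq j} p_i(k) \quad (j \in \ZZ,\ k \geq 0).
\end{equation}
In particular, $p_1,\ldots,p_n$ satisfy the hypothesis of Lemma~\ref{lem:span} with $x = c_n$.
In each join of (\ref{eqn:both}), the indices $i$ form a complete system of residues modulo $n$.
So each join equals $\varphi_k(z)$ for some $z$ independent of $k$.
Therefore both flags lie in the image of $\varphi$.
\end{proof}

\subsection{Affine buildings of type A $\Rightarrow$ uniform modular lattices}
Let $\varDelta$ be an affine building of type A of dimension $n-1 \geq 1$.
A coloring $\ell$ of $\varDelta$ is {\em natural} if every apartment $\varSigma$ has a {\em chart},
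by which we mean an isomorphism $\varrho:\varSigma \to \varSigma_n$ with $\ell = s \circ \varrho$ on $\varSigma^0$.

\begin{Lem}\label{lem:natural}
The building $\varDelta$ has a natural coloring.
\end{Lem}
\begin{proof}
Fix a chamber $A$ of an apartment $\varSigma_0$ and an isomorphism $\varrho_0:\varSigma_0 \to \varSigma_n$.
Put $f := \varrho_0 \circ \rho_{\varSigma_0,A}$ and $\ell := s \circ f$.
By Lemma~\ref{lem:ret} and (B2), $\ell$ is a coloring, and $f$ is an isomorphism on each apartment containing $A$.
Given any apartment $\varSigma$, choose a chamber $B$ of $\varSigma$, an apartment $\varSigma'$ containing $A$ and $B$,
and an isomorphism $\psi:\varSigma \to \varSigma'$ fixing $B$ pointwise.
The colorings $\ell$ and $s \circ f \circ \psi$ of $\varSigma$ agree on $B$, so they are equal by (gal).
Thus $f \circ \psi$ is a chart.
\end{proof}

Let $\ell$ be any natural coloring, and define
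\[
{\cal L}(\varDelta) := \{ (x,h) \in \varDelta^0 \times \ZZ \mid h \equiv \ell(x) \bmod n \}.
\]
We write $\pi(x,h) := x$ and $r(x,h) := h$.
Draw an {\em arc} from $(x,h)$ to $(y,h+1)$ whenever $\{x,y\}$ is an edge of $\varDelta$,
and let $p \preceq q$ mean that there is a directed path, possibly of length zero, from $p$ to $q$.
Since $r$ increases by one along each arc, $\preceq$ is a partial order satisfying (F), and its covers are the arcs.
This is the poset of \cite{Hirai}, whose element $(x,k)$ is our $(x,\ell(x) + kn)$ for $0 \leq \ell(x) < n$.

\begin{Thm}\label{thm:main2}
The poset ${\cal L}(\varDelta)$ is a uniform modular lattice of uniform-rank $n$,
and $\pi$ identifies ${\cal C}({\cal L}(\varDelta))$ with $\varDelta$.
\end{Thm}

For an apartment $\varSigma$, let ${\cal L}(\varSigma) := \pi^{-1}(\varSigma^0)$.
Using a chart $\varrho$, we identify ${\cal L}(\varSigma)$ with $\ZZ^n$:
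the pair $(x,h)$ corresponds to the unique vector $z$ in the class $\varrho(x)$ with $s(z) = h$.
By (\ref{eqn:chamber}), the arcs that come from edges of $\varSigma$, which we call {\em $\varSigma$-arcs},
are exactly the steps from $z$ to $z + e_i$.

\begin{Lem}\label{lem:apart}
Let $\varSigma$ be an apartment.
\begin{itemize}
\item[{\rm (1)}] On ${\cal L}(\varSigma) = \ZZ^n$, the order $\preceq$ coincides with $\leq$.
\item[{\rm (2)}] For $p,q \in {\cal L}(\varSigma)$, the elements $\min(p,q)$ and $\max(p,q)$
are the meet and the join of $p,q$ in ${\cal L}(\varDelta)$.
\end{itemize}
\end{Lem}
\begin{proof}
For a chamber $A$ of $\varSigma$, put $\bar\rho_A(x,h) := (\rho_{\varSigma,A}(x),h)$.
By Lemma~\ref{lem:ret}, this is a map ${\cal L}(\varDelta) \to {\cal L}(\varSigma)$
that fixes ${\cal L}(\varSigma)$ pointwise and sends every arc to a $\varSigma$-arc.

(1). Any directed path between two elements of ${\cal L}(\varSigma)$ is sent by $\bar\rho_A$
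to a path of $\varSigma$-arcs with the same ends.
So the order on ${\cal L}(\varSigma)$ is generated by the $\varSigma$-arcs.

(2). Let $m := \min(p,q)$, and choose $A$ to contain $\pi(m)$.
By (1), $m$ is a lower bound of $p$ and $q$.
Let $u \in {\cal L}(\varDelta)$ be any lower bound of $p$ and $q$.
Then $\bar\rho_A(u)$ is one too, and it lies in ${\cal L}(\varSigma)$.
Hence $\bar\rho_A(u) \preceq m = \bar\rho_A(m)$.
Take an apartment $\varSigma'$ containing $A$ and $\pi(u)$.
By Lemma~\ref{lem:ret}, $\bar\rho_A$ maps ${\cal L}(\varSigma')$ bijectively onto ${\cal L}(\varSigma)$,
and matches the $\varSigma'$-arcs with the $\varSigma$-arcs.
By (1) for both apartments, this bijection is an order isomorphism.
Since $u,m \in {\cal L}(\varSigma')$, we conclude that $u \preceq m$.
For the join, take $m := \max(p,q)$ and reverse the inequalities.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
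By (B2), any two elements lie in some ${\cal L}(\varSigma)$.
So ${\cal L}(\varDelta)$ is a lattice by Lemma~\ref{lem:apart}.
On each ${\cal L}(\varSigma) = \ZZ^n$ we have $r = s$.
Hence the strictly increasing function $r$ satisfies (\ref{eqn:valuation}), and ${\cal L}(\varDelta)$ is modular.

The map $\tau(x,h) := (x,h+n)$ is an automorphism, and acts on each ${\cal L}(\varSigma)$ as $z \mapsto z + {\bf 1}$.
Every cover of $p$ has the form $p + e_i$ in some ${\cal L}(\varSigma)$, so it is below $\tau(p)$.
On the other hand, in any ${\cal L}(\varSigma)$ containing $p$,
the covers $p + e_1,\ldots,p + e_n$ have join $\tau(p)$.
Therefore $p^+$ exists and equals $\tau(p)$, and ${\cal L}(\varDelta)$ is uniform of uniform-rank $n$.

The orbits of $\tau$ are the fibers of $\pi$, so it remains to compare simplices.
Since $\varSigma_n = {\cal C}(\ZZ^n)$, the simplices of an apartment $\varSigma$
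are the images of the short chains in ${\cal L}(\varSigma)$.
In particular, every simplex of $\varDelta$ is the image of a short chain.
Conversely, let $p_0 \prec \cdots \prec p_m$ be short.
By induction on $m$, the image of $\{p_0,\ldots,p_{m-1}\}$ is a simplex of $\varDelta$.
By (B2), some apartment $\varSigma$ contains this simplex and $\pi(p_m)$.
Then the whole chain lies in ${\cal L}(\varSigma)$, so its image is a simplex of $\varSigma$.
\end{proof}

\section{Concluding remarks}\label{sec:concluding}

\paragraph{Recovering the lattice.}
Theorem~\ref{thm:main2} says that the passage from buildings to lattices and back returns the building.
The other composition returns the lattice, provided that the coloring is kept.
Let ${\cal L}$ be as in Theorem~\ref{thm:main1}, and color $[x]$ by $r(x)$ modulo $n$.
On a skeleton, $r - s$ is constant, and a translation of the coordinates makes it zero.
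So this coloring is natural.
The map $x \mapsto ([x],r(x))$ is a bijection from ${\cal L}$ to ${\cal L}({\cal C}({\cal L}))$.
Also, $y$ covers $x$ if and only if $x$ and $y$ lie in a common flag and $r(y) = r(x) + 1$.
Thus covers correspond to arcs, and the bijection is an isomorphism.

\paragraph{Threads, vectors and rays.}
In Example~\ref{ex:module}, a vector $v \in b \setminus tb$ gives the thread $p(k) = Rv + t^k b$.
It approximates the module $Rv$, which is not itself an element of the lattice.
For such threads, the limit in Lemma~\ref{lem:span} is the usual module $\sum_i R\,t^{-z_i} v_i$.
In general, if $p_i$ is one of the threads in the proof of Lemma~\ref{lem:twoflags},
then $(p_i(k)^{+k})_{k \geq 0}$ is a ray in the sense of \cite{Hirai}.
The rays of \cite{Hirai} are built together, from a common base point.
Here each thread starts at its own element $c_i \wedge d_{w(i)}$ and has only to stay outside the set of elements below $c_{i-1}$.
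This is why no induction on frames is needed.

\begin{thebibliography}{9}
\small

\bibitem{Abels91}
H. Abels, The gallery distance of flags, {\em Order} {\bf 8} (1991), 77--92.

\bibitem{BuildingBook}
P. Abramenko and K. S. Brown, {\em Buildings: Theory and Applications}, Springer, New York, 2008.

\bibitem{Birkhoff}
G. Birkhoff, {\em Lattice Theory}, 3rd ed., American Mathematical Society, Providence, 1967.

\bibitem{Gratzer}
G. Gr\"atzer, {\em Lattice Theory: Foundation}, Birkh\"auser, Basel, 2011.

\bibitem{HaettelHuang}
T. Haettel and J. Huang, Lattices, Garside structures and weakly modular graphs, arXiv:2211.03257.

\bibitem{Herscovici}
D. S. Herscovici, Semimodular lattices and semibuildings, {\em Journal of Algebraic Combinatorics} {\bf 7} (1998), 39--51.

\bibitem{Hirai}
H. Hirai, Uniform modular lattices and affine buildings, arXiv:1801.00240.

\bibitem{HiraiSemi}
H. Hirai, Uniform semimodular lattices and valuated matroids, arXiv:1802.08809.

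\bibitem{Tits}
J. Tits, {\em Buildings of Spherical Type and Finite BN-Pairs}, Lecture Notes in Mathematics 386, Springer, Berlin, 1974.

\end{thebibliography}

\end{document}
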